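\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\GF}{GF}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Near-regular matroids with bounded subdeterminants]
{The structure of near-regular matroids with bounded subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if a near-regular matroid is $\Delta$-modular, then each of its
representations, over any field, is equivalent to a totally unimodular matrix
plus a matrix of rank at most $\log_2\Delta$. For $\Delta\le 3$ we obtain an
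exact decomposition into signed-graphic matroids, their duals, and $R_{10}$.
No bound on the rank is possible for dyadic matroids, even when $\Delta=2$.
\end{abstract}

\maketitle

\section{Introduction}

Whittle~\cite{Whi97} showed that only six classes of ternary matroids are
obtained by requiring representability over every field in some set. The
smallest is the class of regular matroids, and Seymour's decomposition
theorem~\cite{Sey80} builds its members from graphic matroids, cographic
matroids, and $R_{10}$. Next come the near-regular matroids, which are
representable over every field with at least three elements. Their excluded
minors were found by Geelen, and a proof was published by Hall, Mayhew, and
Van Zwam~\cite{HMZ}.

Much less is known about how near-regular matroids are built. Whittle asked for
an analogue of Seymour's theorem, and it was conjectured that $1$-, $2$-, and
$3$-sums of signed-graphic matroids, their duals, and finitely many exceptions
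would suffice. Mayhew, Whittle, and Van Zwam~\cite{MWZ} refuted this. They
point out that the structure theory announced by Geelen, Gerards, and Whittle
(see~\cite{GGW}) should give a decomposition into low-rank perturbations of
signed-graphic matroids and their duals, with enormous constants. Assuming a
form of that theory, Clark, Grace, Oxley, and Van Zwam~\cite{CGOZ} described
the large, highly connected near-regular matroids.

In this article we prove a structure theorem that has no connectivity
hypothesis and is independent of that theory. An integer matrix of rank $r$ is
\emph{$\Delta$-modular} if its $r\times r$ subdeterminants have absolute value
at most $\Delta$. A matroid is \emph{$\Delta$-modular} if such a matrix
represents it over $\Q$ (see Oxley and Walsh~\cite{OW}). The $1$-modular
matroids are the regular ones, and every near-regular matroid is
$\Delta$-modular for some $\Delta$.

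\begin{thm}\label{main}
Let $M$ be a $\Delta$-modular near-regular matroid. There is a totally
unimodular matrix $A_0$ such that every representation of $M$, over any field,
is equivalent to $[I\mid A_0+P]$ for some matrix $P$ of rank at most
$\log_2\Delta$.
\end{thm}

Thus a single perturbation of rank at most $\log_2\Delta$ turns $M$ into a
matroid to which Seymour's theorem applies. By~\cite{HMZ}, a $\Delta$-modular
matroid is near-regular exactly when it has no minor isomorphic to $U_{2,5}$,
$U_{3,5}$, $F_7^-$, $(F_7^-)^*$, or $P_8$.

The proof identifies the least possible value of $\Delta$. It is a power of
two, and its exponent is the degree of a curve of representations.

\begin{thm}\label{degree}
Let $M$ be a near-regular matroid of rank $r$, and let $d\ge0$ be an integer.
The following are equivalent:
\begin{enumerate}
\item $M$ is $(2^{d+1}-1)$-modular;
\item $M$ is represented over $\Q$ by an integer matrix in which no nonzero
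$r\times r$ subdeterminant is divisible by $2^{d+1}$;
\item $M$ is represented over $\Q(\alpha)$ by a matrix in which every nonzero
$r\times r$ subdeterminant is $\pm\alpha^a(1-\alpha)^b$, for some integers
$a,b\ge0$ with $a+b\le d$; and
\item $M$ is represented over $\Q$ by a matrix $[I\mid A]$ in which every
subdeterminant belongs to $\{0,\pm1,\pm2,\pm4,\ldots,\pm2^d\}$.
\end{enumerate}
\end{thm}

When $d=1$ we can say precisely what the perturbation is. If $T$ is a triangle
of a matroid $N$, then $N_T$ denotes the matroid obtained by adding a point
freely to the line spanned by $T$ and contracting it. Applied to complete
graphs, this construction yields the maximum-sized near-regular matroids of
Oxley, Vertigan, and Whittle~\cite{OVW}, up to simplification.

\begin{thm}\label{small}
A matroid is near-regular and $3$-modular if and only if it equals
$N_T\del T$ for some triangle $T$ of a regular matroid $N$. Every such matroid
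can be obtained from signed-graphic matroids, their duals, and copies of
$R_{10}$, using direct sums, parallel connections, generalized parallel
connections across triangles, and deletions.
\end{thm}

So a decomposition of the conjectured kind exists for $\Delta\le3$. The
counterexamples in~\cite{MWZ} turn out to be $4$-modular. We also show that the
logarithm in Theorem~\ref{main} has the right order, and that the theorem fails
for dyadic matroids, whatever function replaces $\log_2\Delta$. A
$\Q$-representable sixth-roots-of-unity matroid is near-regular, so this
determines which of Whittle's six classes satisfy such a theorem.

These results fall short of a decomposition of the whole class with absolute
constants, since the rank of the perturbation depends on $\Delta$. We return to
this in Section~\ref{sec:conclusion}.

The argument runs as follows. A near-regular matroid has a family of
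representations that degenerates only when a parameter $\alpha$ equals $0$,
$1$, or $\infty$. The orders of vanishing at these points give three valuated
matroids, in the sense of Dress and Wenzel~\cite{DW}. Their sum is zero.
Therefore an upper bound on one of them is a lower bound on the sum of the other
two, and Murota's valuated matroid intersection theorem~\cite{Mur} splits it
into a lower bound on each. This bounds the degree of the family. The initial
upper bound comes from the prime $2$, because every rational number is
$2$-adically close to $0$, $1$, or $\infty$. Finally, a family of degree $d$
stays within rank $d$ of its limit at $\alpha=0$, and that limit is regular.

The valuations are constructed in Section~\ref{sec:setup}. Their existence is
not new; it follows from Whittle's work, and from the description of
foundations by Baker and Lorscheid~\cite{BL}. Theorems~\ref{main}
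and~\ref{degree} are proved in Section~\ref{sec:reduction}, and
Theorem~\ref{small} in Section~\ref{sec:small}. Our matroid terminology follows
Oxley~\cite{Oxl}.

\section{Preliminaries}

\subsection{Representations}
Let $M$ be a matroid of rank $r$ on the ground set $E$. Our theorems are
trivial when $r=0$, so we assume that $r\ge1$. A \emph{representation} of $M$
is a matrix $A$ with $r$ rows, and columns labeled by $E$, whose column matroid
is $M$. For $B\subseteq E$, we write $A[B]$ for the submatrix formed by the
columns in $B$. Two representations are \emph{equivalent} if one is obtained
from the other by invertible row operations, by scaling columns, and by
reordering columns together with their labels. Field automorphisms are not
allowed.

If $B$ is a basis, then $A[B]^{-1}A[E\setminus B]$ is the \emph{reduced matrix}
of $A$ at $B$. Up to sign, its nonzero subdeterminants (including the empty
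one) are the ratios $\det A[B']/\det A[B]$, where $B'$ ranges over the bases
of $M$.

A matroid is \emph{signed-graphic} if it is represented over $\GF(3)$ by a
matrix with at most two nonzero entries in each column.

\subsection{Near-regular matroids}
Let $\alpha$ be an indeterminate. By~\cite{Whi97}, $M$ is near-regular if and
only if it has a representation over $\Q(\alpha)$ in which the determinant of
every basis is $\pm\alpha^a(1-\alpha)^b$ for some $a,b\in\Z$. Passing to a
reduced matrix, we may assume that every nonzero subdeterminant has this form.
In such a representation, the cross ratio of a $U_{2,4}$-minor is one of the
six elements obtained from $\alpha$ using $z\mapsto1-z$ and $z\mapsto1/z$
(see~\cite[Section~2]{HMZ}).

No $3$-connected single-element extension or coextension of $U_{2,4}$ is
ternary. Hence the next result is a consequence of Whittle's Stabilizer
Theorem~\cite{Whi99}.

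\begin{prop}\label{stabilizer}
Let $M$ be a $3$-connected ternary matroid, and suppose that
$M/C\del D\cong U_{2,4}$. If two representations of $M$ over a field induce
equivalent representations of $M/C\del D$, then they are equivalent.
\end{prop}

\subsection{Valuations}
Let $\mathcal B$ be the set of bases of $M$. A function
$\nu\colon\mathcal B\to\Z$ is a \emph{valuation} of $M$ if, for all
$B,B'\in\mathcal B$ and $e\in B\setminus B'$, there is an element
$f\in B'\setminus B$ such that $B-e+f$ and $B'+e-f$ are bases and
\[
\nu(B)+\nu(B')\ge\nu(B-e+f)+\nu(B'+e-f).
\]
If $A$ represents $M$ over $\Q(s)$, then the order of vanishing of $\det A[B]$
at $s=0$ is a valuation~\cite{DW}.

A function $\ell\colon\mathcal B\to\Z$ is \emph{affine} if
$\ell(B)=w_0+\sum_{e\in B}w_e$ for some integers $w_0$ and $w_e$. Adding an
affine function to a valuation gives a valuation. Inequalities between
functions on $\mathcal B$ are meant pointwise.

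We need the integral form of Murota's weight-splitting theorem.

\begin{thm}[Murota~\cite{Mur}]\label{murota}
If $\mu$ and $\nu$ are valuations of $M$, then there is an affine function
$\ell$ such that
\[
\min(\mu+\nu)=\min(\mu-\ell)+\min(\nu+\ell).
\]
\end{thm}

Adjusting the constant term of $\ell$ gives the following.

\begin{lem}\label{sandwich}
If $\mu$ and $\nu$ are valuations of $M$ and $\mu+\nu\ge0$, then there is an
affine function $\ell$ such that $\min(\mu-\ell)=0$ and $\nu+\ell\ge0$.
\end{lem}

\section{The setup}\label{sec:setup}

One parameter does not account for all the representations of a near-regular
matroid that has $2$-separations, so we use several. Let
$\alpha_1,\ldots,\alpha_k$ be indeterminates, and let $\Lambda_k$ be the ring
obtained from $\Z[\alpha_1,\ldots,\alpha_k]$ by inverting every $\alpha_i$ and
every $1-\alpha_i$.

\begin{dfn}
An $r\times E$ matrix $U$ over $\Lambda_k$ is \emph{universal} for $M$ if
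\begin{enumerate}
\item $U$ represents $M$, and for each basis $B$ there are integers $a_i(B)$
and $b_i(B)$ such that
\[
\det U[B]=\pm\prod_{i=1}^k\alpha_i^{a_i(B)}(1-\alpha_i)^{b_i(B)};
\]
\item every representation of $M$ over a field $\field$ is equivalent to
$U(\xi_1,\ldots,\xi_k)$, for some $\xi_1,\ldots,\xi_k\in\field\setminus\{0,1\}$.
\end{enumerate}
\end{dfn}

By (i), every specialization of the kind in (ii) represents $M$. The next lemma
is the near-regular case of the structure theorem for foundations
in~\cite{BL}. We include a derivation from Proposition~\ref{stabilizer}.

\begin{lem}\label{universal}
Every near-regular matroid has a universal matrix.
\end{lem}

\begin{proof}
A regular matroid is uniquely representable over every field, so a totally
unimodular representation is universal, with $k=0$.

Suppose that $M$ is $3$-connected and nonbinary. Take a representation $U$ over
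$\Q(\alpha)$ whose nonzero subdeterminants all have the form
$\pm\alpha^a(1-\alpha)^b$, and fix a minor $M/C\del D\cong U_{2,4}$. After
substitutions $\alpha\mapsto1-\alpha$ and $\alpha\mapsto1/\alpha$, we may assume
that its cross ratio is $\alpha$. If this minor has cross ratio $\xi$ in a
representation $A$ over $\field$, then $A$ is equivalent to $U(\xi)$ by
Proposition~\ref{stabilizer}. Thus $U$ is universal.

In the remaining case, $M$ is the direct sum or $2$-sum of two proper minors.
By induction they have universal matrices, which we take in disjoint sets of
indeterminates. Form the corresponding sum of these matrices. The determinant
of a basis is then, up to sign, a product of determinants of bases of the two
parts, so (i) holds. Every representation of $M$ is equivalent to a sum of
representations of the parts. Replacing a part by an equivalent one gives an
equivalent sum, since a scaling of the basepoint can be undone by scaling the
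entire part. Hence (ii) holds.
\end{proof}

There are two ways in which we will modify a universal matrix, and both
preserve universality. First, we may substitute $1-\alpha_i$ or $1/\alpha_i$
for $\alpha_i$. Second, we may \emph{rescale}, by multiplying the columns and
one row by powers of $\alpha_i$ and $1-\alpha_i$. Rescaling allows us to add any
affine functions we like to $a_1,\ldots,a_k,b_1,\ldots,b_k$.

Given a universal matrix, define $c_i=-a_i-b_i$, and let
\[
a=\sum_i a_i,\qquad b=\sum_i b_i,\qquad c=\sum_i c_i.
\]
Then $a+b+c=0$.

\begin{lem}\label{three}
If $n_1,\ldots,n_k$ are nonnegative integers, then $\sum n_ia_i$,
$\sum n_ib_i$, and $\sum n_ic_i$ are valuations of $M$.
\end{lem}

\begin{proof}
Substitute $\alpha_i=2s^{n_i}$ in $U$ to obtain a representation over $\Q(s)$.
The orders of $\alpha_i$ and $1-\alpha_i$ at $s=0$ are $n_i$ and $0$, so the
order of $\det U[B]$ is $\sum n_ia_i(B)$. For the other two functions,
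substitute $\alpha_i=1-2s^{n_i}$ and $\alpha_i=2s^{-n_i}$ respectively.
\end{proof}

\begin{lem}\label{distribute}
Suppose that $k\ge1$, and that $\ell$ is an affine function with $a-\ell\ge0$.
There are affine functions $\ell_1,\ldots,\ell_k$ with sum $\ell$ such that
$a_i-\ell_i\ge0$ for every $i$. The same holds with $b$ and $b_i$ in place of
$a$ and $a_i$.
\end{lem}

\begin{proof}
By Lemma~\ref{three}, $a_1$ and $a_2+\cdots+a_k-\ell$ are valuations. Their sum
is nonnegative. If $k>1$, then Lemma~\ref{sandwich} gives $\ell_1$ such that
$a_1-\ell_1\ge0$ and $a_2+\cdots+a_k-(\ell-\ell_1)\ge0$. Repeat this step to
obtain $\ell_2,\ldots,\ell_{k-1}$, and let
$\ell_k=\ell-\ell_1-\cdots-\ell_{k-1}$. The proof for $b$ is identical.
\end{proof}

\section{The reduction}\label{sec:reduction}

Here we reduce a near-regular matroid to a regular one. The main step converts
information at the prime $2$ into a bound on degrees.

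\begin{lem}\label{normal}
Suppose that $M$ is near-regular and satisfies condition \textup{(ii)} of
Theorem~\ref{degree}. Then $M$ has a universal matrix $U$ such that
\begin{enumerate}
\item for every basis $B$, the determinant of $U[B]$ is a polynomial of total
degree at most $d$; and
\item for some basis $B_0$, the determinant of $U[B_0]$ has constant term
$\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be universal. If $k=0$ there is nothing to prove, so assume that
$k\ge1$. Let $A$ be the given integer representation, and let $\nu(B)$ be the
$2$-adic order of $\det A[B]$. Then $0\le\nu\le d$. The matrix $A$ is equivalent
to $U(\xi_1,\ldots,\xi_k)$ for some $\xi_i\in\Q\setminus\{0,1\}$.

One of $\xi_i$, $1/\xi_i$, and $1-\xi_i$ has positive $2$-adic order. Indeed,
if $\xi_i$ is a ratio of odd integers, then $1-\xi_i$ has even numerator and odd
denominator. After substitutions in $U$, we may therefore assume that each
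$\xi_i$ has $2$-adic order $m_i\ge1$. Then $1-\xi_i$ has order zero. Row
operations and column scalings change the orders of the determinants by an
affine function, so $\nu-\sum m_ia_i$ is affine. Consequently $\nu-a$ differs
from $\sum(m_i-1)a_i$ by an affine function, and is a valuation by
Lemma~\ref{three}.

Apply Lemma~\ref{sandwich} to $a$ and $\nu-a$. We obtain an affine function
$\ell$ such that
\[
\min(a-\ell)=0\quad\text{and}\quad a-\ell\le\nu\le d.
\]
Let $\ell_1,\ldots,\ell_k$ be given by Lemma~\ref{distribute}, and rescale $U$
so that $a_i$ is replaced by $a_i-\ell_i$. From now on, all exponents refer to
the rescaled matrix. Thus
\[
a_i\ge0\ \text{ for all $i$},\qquad \min a=0,\qquad a\le d.
\]

The rescaled matrix is universal, so $b$ and $c+d$ are valuations. Their sum is
$d-a$, which is nonnegative. A second application of Lemma~\ref{sandwich} gives
an affine function $\ell'$ with $b-\ell'\ge0$ and $c+d+\ell'\ge0$. As
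$c=-a-b$, the last inequality says that
\[
a+(b-\ell')\le d.
\]
Using Lemma~\ref{distribute} again, rescale by powers of the elements
$1-\alpha_i$ so that $b$ is replaced by $b-\ell'$ and every $b_i$ is
nonnegative. This leaves each $a_i$ unchanged. All exponents are now
nonnegative, and their sum is at most $d$, which proves (i). If $a(B_0)=0$, then
$a_i(B_0)=0$ for every $i$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
It is clear that (iv) implies (i), and that (i) implies (ii). If (ii) holds,
then setting every $\alpha_i$ equal to $\alpha$ in the matrix of
Lemma~\ref{normal} gives (iii).

Assume (iii). Choose a basis whose determinant has the least exponent of
$\alpha$, and let $A(\alpha)$ be the reduced matrix at this basis. Its nonzero
subdeterminants have the form $\pm\alpha^a(1-\alpha)^b$ with $0\le a\le d$ and
$b\in\Z$. Hence $[I\mid A(2)]$ satisfies (iv).
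\end{proof}

It remains to pass from degree to rank. The argument is a form of the familiar
bound on rank in terms of the McMillan degree of a rational matrix.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d=\lfloor\log_2\Delta\rfloor$, so that $M$ satisfies condition (ii) of
Theorem~\ref{degree}. Take $U$ and $B_0$ as in Lemma~\ref{normal}. Let
$p=\det U[B_0]$, and let $R$ be the reduced matrix of $U$ at $B_0$. Every
nonzero subdeterminant of $R$ is $\pm\det U[B]/p$ for some basis $B$. The
numerator has constant term $0$ or $\pm1$, and $p$ has constant term $\pm1$.
Therefore
\[
A_0=R(0,\ldots,0)
\]
is defined and is totally unimodular.

Consider a representation of $M$ over a field $\field$. It is equivalent to
$[I\mid R(\xi_1,\ldots,\xi_k)]$ for some $\xi_i\in\field\setminus\{0,1\}$. Let
$s$ be an indeterminate, and put
\[
R_s=R(\xi_1s,\ldots,\xi_ks),\qquad p_s=p(\xi_1s,\ldots,\xi_ks).
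\]
The polynomial $p_s\in\field[s]$ is nonzero at both $s=0$ and $s=1$.

Let $D$ be a $(d+1)\times(d+1)$ subdeterminant of $R_s-A_0$. Expanding it, we
see that $D$ is an integer linear combination of subdeterminants of $R_s$,
including the empty one. Hence $p_sD$ is a polynomial of degree at most $d$. On
the other hand, every entry of $R_s-A_0$ vanishes at $s=0$, so $p_sD$ is
divisible by $s^{d+1}$. It follows that $D=0$. Setting $s=1$, we conclude that
$P=R(\xi_1,\ldots,\xi_k)-A_0$ has rank at most $d$.
\end{proof}

\section{Degree one}\label{sec:small}

Theorem~\ref{small} is the combination of the three lemmas in this section.

\begin{lem}\label{easy}
If $T$ is a triangle of a regular matroid $N$, then $N_T$ and $N_T\del T$ are
near-regular and $2$-modular. Moreover, $N_T$ is represented over $\GF(3)$ by
contracting the fourth point of the line spanned by $T$ in a ternary
representation of $N$.
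\end{lem}

\begin{proof}
Take a totally unimodular representation of $N$ in which the columns of $T$ are
$t$, $t'$, and $t+t'$. The point $x=t+\alpha t'$ lies freely on their line. The
determinant of a basis containing $x$ is $u+\alpha v$, where $u$, $v$, and $u+v$
all belong to $\{0,\pm1\}$. It is therefore $\pm1$, $\pm\alpha$, or
$\pm(1-\alpha)$. Hence $N_T$ is near-regular, and satisfies condition (iii) of
Theorem~\ref{degree} with $d=1$. This condition is inherited by minors, and it
implies $2$-modularity. For the last assertion, set $\alpha=-1$ and reduce
modulo $3$.
\end{proof}

\begin{lem}\label{pencil}
If $M$ is near-regular and $3$-modular, then $M=N_T\del T$ for some triangle
$T$ of a regular matroid $N$.
\end{lem}

\begin{proof}
By Theorem~\ref{degree}, $M$ has a representation over $\Q(\alpha)$ in which
the determinant of each $r$-element set $B$ is
\[
p_B=u_B+\alpha v_B\in\{0,\pm1,\pm\alpha,\pm(1-\alpha)\},
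\]
where $u_B,v_B\in\Z$. Regard $u$ and $v$ as elements of $\bigwedge^r\Q^E$. If
they are linearly dependent, then the nonzero $p_B$ agree up to sign, so $M$ is
regular, and we take $N=M\oplus U_{2,3}$.

Otherwise $u$ and $v$ span a line in the Grassmannian. Every such line is a
pencil. That is, there is a rational matrix $W$ with $r-1$ rows, whose exterior
product we call $\omega$, and there are rational row vectors $y_0$ and $y_1$,
such that $u=\omega\wedge y_0$ and $v=\omega\wedge y_1$. By scaling a row of
$W$, and scaling $y_0$ and $y_1$ inversely, we may assume that some coordinate
of $\omega$ is $1$. (If $r=1$, then $\omega=1$.) Let $N$ be represented by
\begin{equation}\label{eq:N}
\left[\begin{array}{c|ccc}
W&0&0&0\\
y_0&1&0&-1\\
y_1&0&1&1
\end{array}\right],
\end{equation}
where the last three columns form $T$. Contracting the point
$(0,\ldots,0,-\alpha,1)$ and deleting $T$ leaves the rows of $W$ and the row
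$y_0+\alpha y_1$. Thus $N_T\del T=M$.

We show that every $(r+1)\times(r+1)$ subdeterminant of \eqref{eq:N} is $0$ or
$\pm1$. Let $G$ be the submatrix formed by the columns in $E$. It has rank
$r+1$. For an $(r+1)$-element set $J\subseteq E$, let $\eta_J=\det G[J]$. The
subdeterminants that use exactly one column of $T$ are $\pm u_B$, $\pm v_B$,
and $\pm(u_B+v_B)$, and these belong to $\{0,\pm1\}$. The other nonzero ones
have the form $\pm\omega_K$ or $\pm\eta_J$.

Suppose that $|K|=r-1$ and $J=K+e+f$. The three-term Pl\"ucker relation on $e$,
$f$, and the first two columns of $T$ gives
\begin{equation}\label{eq:plucker}
\omega_K\eta_J=\pm(u_{K+e}v_{K+f}-u_{K+f}v_{K+e})\in\{0,\pm1\},
\end{equation}
because each nonzero pair $(u_B,v_B)$ is $\pm(1,0)$, $\pm(0,1)$, or
$\pm(1,-1)$.

Let $K$ and $K'$ be bases of the column matroid of $W$ that differ by one
exchange. We claim that $|\omega_K|=|\omega_{K'}|$. If $K\cup K'$ is
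independent in $G$, extend it to a set $J$ with $\eta_J\ne0$. Then
\eqref{eq:plucker} shows that $|\omega_K|$ and $|\omega_{K'}|$ both equal
$1/|\eta_J|$. If $K\cup K'$ is dependent in $G$, then $G[K]$ and $G[K']$ have
the same column space. Let $\lambda\in\Q$ be the determinant of the change of
basis between them. The set $K$ is independent in $M$, so there is an element
$e$ with $p_{K+e}\ne0$, and $e\notin K'$. Now
$\omega_{K'}=\pm\lambda\omega_K$ and $p_{K'+e}=\pm\lambda p_{K+e}$. A constant
ratio of two members of $\{\pm1,\pm\alpha,\pm(1-\alpha)\}$ is $\pm1$, so the
claim holds.

Any two bases are joined by a sequence of exchanges, so every nonzero
$\omega_K$ is $\pm1$. If $\eta_J\ne0$, then $J$ contains a set $K$ with
$\omega_K\ne0$, and \eqref{eq:plucker} gives $\eta_J=\pm1$. Hence $N$ is
regular.
\end{proof}

Let $\mathcal D$ be the smallest class that contains the signed-graphic
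matroids, their duals, and $R_{10}$, and is closed under deletion, direct sum,
parallel connection, and generalized parallel connection across a triangle. In
the last operation we require one of the two matroids to be regular, so that
the triangle is modular in it. By Seymour's theorem, $\mathcal D$ contains all
regular matroids. It is also closed under adding loops and parallel elements.

\begin{lem}\label{decompose}
If $T$ is a triangle of a regular matroid $N$, then $N_T\in\mathcal D$.
\end{lem}

\begin{proof}
We use induction on the rank of $N$, and we may assume that $N$ is simple.

First suppose that $N$ has a vertical $j$-separation $(X_1,X_2)$ with $j\le3$,
and choose $j$ as small as possible. Embed $N$ in a binary projective geometry,
and let $S$ be the set of points spanned by both $X_1$ and $X_2$. Then $S$ is
empty, a point, or a triangle. Let $N_i$ be the restriction of the geometry to
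$X_i\cup S$. Its rank is less than that of $N$.

The standard facts about binary sums~\cite{Sey80,Oxl} show that $N_1$ and $N_2$
are regular. They are isomorphic to minors of $N$, except possibly when $j=3$
and one side is a triad. In that case one of them is $M(K_4)$, and the other is
the simplification of a matroid obtained from $N$ by a $Y$-$\Delta$ operation.
Their generalized parallel connection $N'$ across $S$ is regular, and has $N$
as a restriction. It suffices to prove that $N'_T\in\mathcal D$.

Two elements of $T$ lie on the same side of the separation, so we may assume
that $T\subseteq E(N_1)$. Represent $N'$ over $\Q(\alpha)$ by a totally
unimodular matrix, and let $V_i$ be the span of $E(N_i)$. Then $V_1\cap V_2$ is
the span of $S$. Let $x\in V_1$ be the free point on the line of $T$, as in
Lemma~\ref{easy}. If $S\ne T$, then $x\notin V_2$. Projection from $x$ is then
injective on $V_2$, and the images of $V_1$ and $V_2$ meet in the span of the
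image of $S$. So $N'_T$ is the generalized parallel connection of $(N_1)_T$ and
$N_2$ across $S$. If $S=T$, then the images of $V_1$ and $V_2$ meet in the point
onto which $T$ is projected. Up to parallel elements, $N'_T$ is then the
parallel connection of $(N_1)_T$ and $(N_2)_T$. Either way, the result follows
by induction.

Now suppose that there is no such separation. Then $N$ is internally
$4$-connected. Since $R_{10}$ has no triangle, Seymour's theorem shows that $N$
is graphic or cographic. We work over $\GF(3)$, using Lemma~\ref{easy}.

Let $N=M(G)$, where $T$ has vertices $u$, $v$, and $w$. Delete the row of $w$
from the signed incidence matrix of $G$. The fourth point on the line of $T$ is
$e_u+e_v$. Contracting it replaces $e_u$ by $-e_v$ in every column, so $N_T$ is
signed-graphic.

Finally, let $N=M^*(G)$, where $G$ is connected. Then $G$ has no edge cut with
fewer than three edges, and $T$ is an edge cut. If both sides of this cut
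contained cycles, then $N$ would have a vertical $j$-separation with $j\le3$.
So one side is a forest. A forest on $n$ vertices is left by at least $n+2$
edges of $G$, and hence this side is a single vertex $z$. Let $u_1,u_2,u_3$ be
the other ends of the edges in $T$, and direct these edges away from $z$.

The row space of the representation of $N$ consists of the flows on $G$. The
row space for $N_T$ consists of those flows that are constant on $T$. Delete two
of the three parallel elements of $T$ from $N_T$. The dual of the resulting
matroid is represented by the signed incidence matrix of $G-z$, together with
the column $e_{u_1}+e_{u_2}+e_{u_3}$. Every column sums to zero, so we may
delete the row of $u_3$. This leaves at most two nonzero entries in each
column, and therefore $N_T\in\mathcal D$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We finish by examining the limits of the theorems.

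\subsection{The case $\Delta=4$}
The internally $4$-connected counterexamples of~\cite[Section~4]{MWZ} start from
a $6\times6$ reduced matrix in which $\alpha$ occurs only in two rows, and only
linearly. Two complete graphs are attached, one to the matroid and one to its
dual, along copies of $M(K_4)$ that are represented by constant submatrices. By
the matrix description of this operation in~\cite[Section~3]{MWZ}, all the new
entries can be taken in $\{0,\pm1\}$. Every subdeterminant is then a polynomial
of degree at most two, so these matroids are $4$-modular by
Theorem~\ref{degree}.

\subsection{Lower bounds on the rank}
The next lemma says that a low-rank perturbation of a sparse matrix can remove
only a few of its nonbinary parts.

\begin{lem}\label{sparse}
Let $A$ be an $X\times Y$ matrix over a field, with at most $m$ nonzero entries
in each row and column. Suppose that $[I\mid A]$ is equivalent to
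$[I\mid A_0+P_0]$, where $A_0$ is totally unimodular and $P_0$ has rank at most
$t$. Then we can delete at most $6t(m+1)$ rows and columns from $A$ to obtain a
reduced matrix of a binary matroid.
\end{lem}

\begin{proof}
Let $L$ be the row space of $[I\mid A]$, and let $r=|X|$. By undoing the
equivalence on $[I\mid A_0]$, we obtain a representation of a binary matroid
$M'$ whose row space $L'$ satisfies $\dim L'=r$ and $\dim(L\cap L')\ge r-t$.
Vectors in $L$ are determined by their coordinates in $X$, so $X$ has rank at
least $r-t$ in $M'$. Choose a basis $X'\cup Y''$ of $M'$ with $X'\subseteq X$,
$Y''\subseteq Y$, and $|Y''|=t'\le t$. Put $Y'=Y\setminus Y''$. Let $A'$ be the
$X'\times Y'$ submatrix of the reduced matrix of $M'$ at this basis, and let
$P=A'-A[X',Y']$.

The vectors of $L\cap L'$ that vanish on $(X\setminus X')\cup Y''$ form a space
of dimension at least $r-t-2t'$. Their restrictions to $X'$ are distinct and lie
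in the left kernel of $P$. As $|X'|=r-t'$, the rank of $P$ is at most $2t$.

Choose a maximal pair of sets $J\subseteq X'$ and $K\subseteq Y'$ such that
$A[J,K]=0$ and $P[J,K]$ is square and nonsingular. The sets may be empty. Pivot
on $A'[J,K]=P[J,K]$. Then delete $J\cup K$, and every row or column that is
joined to $J\cup K$ by a nonzero entry of $A$. This removes at most $4t(m+1)$
rows and columns. What remains is a reduced matrix of a minor of $M'$. On the
remaining rows and columns it equals $A+P'$, where $P'$ is a submatrix of the
Schur complement of $P[J,K]$ in $P$.

By maximality, $P'_{xy}=0$ whenever $A_{xy}=0$. So each row of $P'$ has at most
$m$ nonzero entries. Since $P'$ has rank at most $2t$, it has at most $2tm$
nonzero columns. Deleting them leaves a submatrix of $A$. In all, we have
removed at most $2t+4t(m+1)+2tm=6t(m+1)$ rows and columns.
\end{proof}

\begin{prop}\label{sharp}
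The direct sum of $d$ copies of $U_{2,4}$ is near-regular and $2^d$-modular,
and it requires a perturbation of rank at least $d/18$ in Theorem~\ref{main}.
\end{prop}

\begin{proof}
It has a block-diagonal reduced matrix with $d$ blocks
$\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. To obtain a binary
matroid we must delete a row or column from every block. Now apply
Lemma~\ref{sparse} with $m=2$.
\end{proof}

\begin{prop}\label{dyadic}
For every $t$, there is a $2$-modular matrix that represents a dyadic matroid,
and is not equivalent to any matrix $[I\mid A_0+P]$ in which $A_0$ is totally
unimodular and $P$ has rank at most $t$.
\end{prop}

\begin{proof}
There is a graph $G$ with maximum degree at most four that has no two
vertex-disjoint odd cycles, but still has an odd cycle after any $30t$ vertices
are deleted. A sufficiently large Escher wall has these properties; the example
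is due to Lov\'asz and Schrijver (see Reed~\cite{Ree}). Let $A$ be the unsigned
vertex-edge incidence matrix of $G$. A nonzero subdeterminant of $A$ is
$\pm2^j$, where $j$ is the size of some family of vertex-disjoint odd cycles.
Thus $[I\mid A]$ is $2$-modular, and its matroid is dyadic.

Delete any $30t$ rows and columns from $A$. What remains contains the incidence
matrix of an odd cycle, which is a reduced matrix of a whirl, so the matroid is
nonbinary. The result follows from Lemma~\ref{sparse} with $m=4$.
\end{proof}

\subsection{Unbounded subdeterminants}
Proposition~\ref{sharp} shows that large direct sums of copies of $U_{2,4}$
prevent a near-regular matroid from being close to regular. We expect that they
are the only obstacle, but we have not proved this.

\begin{conj}
For every $k$ there is an integer $\Delta$ such that each near-regular matroid
is either $\Delta$-modular, or has the direct sum of $k$ copies of $U_{2,4}$ as
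a minor.
\end{conj}

Together with Theorem~\ref{main}, this would characterize the minor-closed
classes of near-regular matroids that consist of bounded-rank perturbations of
regular matroids.

\end{document}
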